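# Palm distributions of wave characteristics from one rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Åberg, Rychlik and Leadbetter found the joint Palm density of the distances from a wave centre to the adjacent crest and trough, and of their heights, in a Gaussian sea. They treated both waves in space and waves overtaking a ship. We give a short, self-contained proof of both results using one-variable calculus and Gaussian regression. Rotating the field against an independent copy gives the one-dimensional Rice formula for every Borel weight. We apply that formula three times: at the centre, the crest and the trough. The finite-variance hypothesis of the original theorems is not needed.

## 1. The theorem

Let $W(x,t)$ be a centred stationary Gaussian field with almost surely $C^2$ paths, and put $U(x)=W(x,0)$. Assume that the spectral measure of $U$ has a continuous component. This is automatic in the sea model of [1], which has a directional spectral density. A process of $x$ alone is regarded as a field that is constant in $t$. We write $a^\pm=\max(\pm a,0)$.

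We observe $Z(t)=W(te)$ along a line with direction $e$. There are two cases, each with its own notion of *centre* and its own weight $A$.

| Case | $e$ | A zero $t$ of $Z$ is a centre if | $A$ |
|---|---|---|---|
| Spatial | $(1,0)$ | $W_x(te)<0$ | $U'(0)^-$ |
| Encountered, ship velocity $v$ | $(v,1)$ | $W_x(te)<0$ and $Z'(t)>0$ | $Z'(0)^+\mathbf 1\{U'(0)<0\}$ |

At a centre $t$, consider the profile $y\mapsto W(te+(y,0))$. Let $x_2$ be the distance from $0$ to the nearest local maximum on the left, and $x_3$ the distance to the nearest local minimum on the right. Let $H_2,H_3$ be the heights of these extrema. The *marks* of the centre are $(x_2,x_3,H_2,H_3)$.

Let $\nu$ be the expected number of centres in $[0,1]$. The *Palm law* of the marks, defined when $\nu>0$, assigns to a Borel set $C$ the probability
$$\nu^{-1}\,\mathsf E\,\#\{\text{centres in }[0,1]\text{ with marks in }C\}.$$

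For a nondegenerate Gaussian vector $Y$ with density $f_Y$, write
$$\langle F\mid Y=y\rangle=\mathsf E[F\mid Y=y]\,f_Y(y).$$
For $r,s>0$, put
$$K_{r,s}=U''(-r)^-\,U''(s)^+\,\mathbf 1\{U'\le0\text{ on }[-r,s]\}.$$

**Theorem.** *In both cases $\nu=\langle A\mid U(0)=0\rangle<\infty$. If $\nu>0$, the Palm law of $(x_2,x_3,H_2,H_3)$ has the probability density*
$$\frac1\nu\Big\langle A\,K_{r,s}\ \Big|\ U(0)=U'(-r)=U'(s)=0,\ U(-r)=u,\ U(s)=w\Big\rangle \tag{1}$$
*on the set $r,s,u>0>w$.*

This contains the two main theorems of [1], Theorems 7.2 and 7.4. Section 6 matches the notation and also recovers Theorems 7.1 and 7.3 and the Doppler relation.

## 2. Earlier proofs and what is new

Formulas of this type go back to the first-passage densities of Durbin [2] and Rychlik [3], and their extension to successive crossings by Podgórski, Rychlik and Machado [4].

The proof in [1] counts the zeros of a random map $\mathbb R^3\to\mathbb R^3$. It quotes a multivariate Rice formula for continuous weights and approximates five indicators by continuous functions. It then removes a neighbourhood of the degenerate set $x_2=x_3=0$. For this last step it assumes that the number of zeros of $U'$ in $[0,1]$ has finite variance.

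Later arguments are short because they quote a multivariate Kac–Rice theorem. Lindgren, Podgórski and Rychlik [5] derive a closely related density from the theorem of Azaïs and Wschebor [6, Theorem 6.4]. Stecconi [7] proves a version with measurable weights.

The simplest complete route I know goes through Armentano, Azaïs and León [8], whose Gaussian formula needs only $C^1$ paths and pointwise nondegeneracy. Their proof uses:

- the multivariate area formula, which gives the result for almost every level;
- two Bulinskaya-type lemmas, excluding singular zeros and boundary zeros;
- stability of zeros under $C^1$ perturbations;
- truncation, followed by continuity in the level, to reach the prescribed level.

The formula must then be extended to discontinuous weights.

**What is new here is the proof.** It replaces these steps with two observations.

1. *Average over rotations instead of levels.* All rotations of a centred Gaussian field against an independent copy have the same law. An average over the angle therefore already gives the answer at the prescribed level. No continuity argument is needed, so the weight can be any nonnegative Borel function. The absence of multiple zeros follows as a consequence.
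2. *Find one zero at a time.* Conditioning on a zero leaves a centred Gaussian field, so the one-dimensional formula can be applied again. No multivariate change of variables or estimate near the degenerate set is needed.

The statement of the lemma in Section 4 is known. The finite-variance hypothesis could also be removed using [7, 8].

Counting zeros through rotational invariance is the integral-geometric idea explained by Edelman and Kostlan [9]. Rotation against an independent copy is familiar from the Maurey–Pisier proof of Gaussian concentration [10]. Successive conditioning at crossings is in the spirit of Slepian models [11]. I have not found the argument below in the literature.

## 3. Three elementary facts

**(F1) Substitution.** If $\phi$ is $C^1$ on an open set $O\subset\mathbb R$ and $h\ge0$ is Borel, then
$$\int_{\mathbb R}\ \sum_{t\in O:\,\phi(t)=\theta}h(t)\,d\theta=\int_O h(t)|\phi'(t)|\,dt.$$
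On each component of $\{\phi'\ne0\}$ this is ordinary substitution. The set $\{\phi'=0\}$ contributes nothing because its image is null. Indeed, for a compact interval $J\subset O$, the set $J\cap\{|\phi'|<\varepsilon\}$ is a countable disjoint union of intervals, whose images have total length at most $\varepsilon|J|$.

**(F2) Regression.** Let $W$ be a centred Gaussian $C^2$ field and $Y$ a nondegenerate vector of continuous linear functionals of $W$. Then
$$W=W^\circ+c\cdot Y,\qquad c(z)=\operatorname{Var}(Y)^{-1}\mathsf E[YW(z)],$$
where $W^\circ$ is centred Gaussian and independent of $Y$. The function $c$ is $C^2$, since almost sure convergence of jointly Gaussian variables implies $L^2$ convergence.

As usual, the conditional law given $Y=y$ means the law of $W^\circ+c\cdot y$. In particular, given $Y=0$, the field is again centred, Gaussian and $C^2$. Conditioning in stages gives the same law as conditioning at once, and the successive densities multiply to the joint density.

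**(F3) Nondegeneracy.** For distinct points $y_1,\dots,y_n$, the vector $(U(y_j),U'(y_j))_{j\le n}$ is nondegenerate.

Indeed, the variance of $\sum_j(a_jU(y_j)+b_jU'(y_j))$ is the integral of
$$\Big|\sum_j(a_j+i\kappa b_j)e^{i\kappa y_j}\Big|^2$$
against the spectral measure. Unless all coefficients vanish, the sum is a nonzero entire function of $\kappa$, so it has countably many zeros. The spectral measure is not carried by a countable set, so the variance is positive.

*Measurability convention.* All probability spaces are completed. Sums of nonnegative Borel weights over zeros are then measurable. The event that such a sum exceeds $a$ says that some finite set of zeros has weight exceeding $a$, so it is a countable union of projections of Borel sets.

## 4. Rice's formula by rotation

**Lemma.** *Let $W$ be a centred Gaussian element of $C^2(\mathbb R^2)$, not necessarily stationary. Let $I$ be an open interval, let $L:C^2(\mathbb R^2)\to C^1(I)$ be continuous and linear, and put $X=LW$. Suppose that $\operatorname{Var}X(t)>0$ for all $t\in I$. Then, for every Borel function $g:I\times C^2(\mathbb R^2)\to[0,\infty)$,*
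$$\mathsf E\sum_{t:\,X(t)=0}g(t,W)=\int_I\big\langle\, g(t,W)\,|X'(t)|\ \big|\ X(t)=0\big\rangle\,dt. \tag{2}$$

*Proof.* Let $\widetilde W$ be an independent copy of $W$, and put
$$\widetilde X=L\widetilde W,\qquad \rho=\sqrt{X^2+\widetilde X^2},\qquad W^\theta=W\cos\theta+\widetilde W\sin\theta,\qquad X^\theta=LW^\theta.$$
Define
$$N(\theta)=\sum_{t:\ X^\theta(t)=0,\ \rho(t)>0}g(t,W^\theta).$$

*(a) For every $\theta$, $\mathsf EN(\theta)$ equals the left side of (2).* Rotating the pair $(W,\widetilde W)$ preserves its law and leaves $\rho$ unchanged. Hence $\mathsf EN(\theta)=\mathsf EN(0)$.

Now fix $W$. The sum in (2), like any sum of nonnegative terms, equals its restriction to some countable set of indices. By independence, $\widetilde X$ almost surely vanishes at none of these points. So imposing $\rho>0$ almost surely leaves the sum unchanged.

*(b) Integrate over $\theta$.* For $|\theta|<\pi/2$, the conditions $X^\theta(t)=0$ and $\rho(t)>0$ are equivalent to
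$$\widetilde X(t)\ne0\quad\text{and}\quad\theta=\phi(t):=-\arctan\frac{X(t)}{\widetilde X(t)}.$$
Differentiating $X\cos\phi+\widetilde X\sin\phi=0$ gives
$$X'\cos\phi+\widetilde X'\sin\phi=(X\sin\phi-\widetilde X\cos\phi)\,\phi'=\pm\rho\,\phi'.$$
Write $G(t,W)=g(t,W)\,|(LW)'(t)|$. Applying (F1) to each path gives
$$\int_{-\pi/2}^{\pi/2}N(\theta)\,d\theta=\int_{\{\widetilde X\neq0\}}\frac{G(t,W^{\phi(t)})}{\rho(t)}\,dt. \tag{3}$$

*(c) Take expectations.* Fix $t$. Almost surely $\widetilde X(t)\neq0$. By (F2), write
$$W=W^\circ+cX(t),\qquad \widetilde W=\widetilde W^\circ+c\widetilde X(t).$$
The multiples of $c$ cancel at the angle $\phi(t)$, so
$$W^{\phi(t)}=W^\circ\cos\phi(t)+\widetilde W^\circ\sin\phi(t).$$
The fields $W^\circ,\widetilde W^\circ$ are independent centred Gaussian copies, and the pair is independent of $(\phi(t),\rho(t))$. Thus, given $(\phi(t),\rho(t))$, the field $W^{\phi(t)}$ has the law of $W^\circ$. This is the law of $W$ given $X(t)=0$.

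With $\sigma^2=\operatorname{Var}X(t)$, the Rayleigh density of $\rho(t)$ gives
$$\mathsf E\frac1{\rho(t)}=\int_0^\infty\sigma^{-2}e^{-q^2/(2\sigma^2)}\,dq=\pi f_{X(t)}(0).$$
The integrand on the right of (3) therefore has expectation $\pi\langle G(t,W)\mid X(t)=0\rangle$. Take expectations in (3), use Tonelli's theorem and (a), and divide by $\pi$. ∎

We use two immediate consequences.

First, taking $g=\mathbf 1\{X'(t)=0\}$ shows that **almost surely all zeros of $X$ are simple**.

Second, by (F2), the lemma applies to the field conditioned on $Y=0$. Provided $(Y,X(t))$ is nondegenerate for each $t\in I$, it gives
$$\Big\langle\sum_{t:\,X(t)=0}g(t,W)\ \Big|\ Y=0\Big\rangle=\int_I\big\langle\, g(t,W)\,|X'(t)|\ \big|\ Y=0,\ X(t)=0\big\rangle\,dt. \tag{4}$$

## 5. Proof of the theorem

Every vector on which we condition below is nondegenerate by (F3).

**Step 1: the centre.** Let $F\ge0$ be a Borel function of the field. Apply (2) with $X=Z$ and
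$$g(t,W)=\mathbf 1\{t\text{ is a centre in }[0,1]\}\,F(W(te+\cdot)).$$
By stationarity the integrand is constant on $[0,1]$. Evaluating it at $t=0$ gives
$$\mathsf E\sum_{\text{centres }t\in[0,1]}F(W(te+\cdot))=\langle A\,F(W)\mid U(0)=0\rangle. \tag{5}$$
Taking $F=1$ gives the formula for $\nu$. It is finite because $A\le|Z'(0)|$.

**Step 2: identifying the marks.** Define the Borel functions
$$R=\inf\{r>0:U'(-r)>0\},\qquad S=\inf\{s>0:U'(s)>0\}.$$
In both cases $A$ vanishes unless $U'(0)<0$, and then $R,S>0$.

To see that they are finite, let $D_a=\{U'\le0\text{ on }[a,\infty)\}$. The events $D_0\subset D_1$ have equal probability, so stationarity gives
$$\mathsf E[U(0)\mathbf 1_{D_0}]=\mathsf E[U(1)\mathbf 1_{D_1}]=\mathsf E[U(1)\mathbf 1_{D_0}].$$
But $U(0)>U(1)$ almost surely on $D_0$, by (F3). Hence $D_0$ is null, and so is $\bigcup_{n\in\mathbb Z}D_n$. The same argument applies to left half-lines. Thus $R$ and $S$ are almost surely finite at every spatial centre. The spatial case of (5) now gives
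$$\mathsf P\big(U'(0)<0,\ R+S=\infty\ \big|\ U(0)=0\big)=0.$$

Given $U(0)=0$, the zeros of $U'$ are almost surely simple, by the lemma. On $\{U'(0)<0\}$, the points $-R$ and $S$ are therefore the nearest zeros of $U'$ on either side of $0$. They are a nondegenerate maximum and a nondegenerate minimum, respectively. So, in both cases and almost everywhere for the measure in (5), the marks are $(R,S,U(-R),U(S))$.

**Step 3: the crest and the trough.** Let $\psi\ge0$ be Borel on $\mathbb R^4$. Put $\Psi=\psi(R,S,U(-R),U(S))$, with $\Psi=0$ if $R+S=\infty$. Whenever $A\Psi\ne0$, the number $R$ is a positive zero of $r\mapsto U'(-r)$. Hence, for every path,
$$A\Psi=\sum_{r>0:\,U'(-r)=0}A\Psi\,\mathbf 1\{R=r\}.$$
Apply (4) to this sum. Then, for each fixed $r$, do the same with the zero $S$ of $s\mapsto U'(s)$:
$$
\begin{aligned}
&\langle A\Psi\mid U(0)=0\rangle\\
&\quad=\int_0^\infty\big\langle A\Psi\,\mathbf 1\{R=r\}\,|U''(-r)|\ \big|\ U(0)=U'(-r)=0\big\rangle\,dr\\
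&\quad=\int_0^\infty\!\!\int_0^\infty\big\langle A\Psi\,\mathbf 1\{R=r,S=s\}\,|U''(-r)U''(s)|\ \big|\ U(0)=U'(-r)=U'(s)=0\big\rangle\,ds\,dr.
\end{aligned}
$$

For every path with $U'(-r)=U'(s)=0$,
$$\mathbf 1\{R=r,S=s\}\,|U''(-r)U''(s)|=K_{r,s}.$$
Indeed, both sides vanish if either second derivative does. Otherwise, $R=r$ and $S=s$ hold exactly when $U'\le0$ on $[-r,s]$ and $U''(-r)<0<U''(s)$.

Combining this with (5), we obtain
$$
\begin{aligned}
&\mathsf E\sum_{\text{centres in }[0,1]}\psi(x_2,x_3,H_2,H_3)\\
&\quad=\int_0^\infty\!\!\int_0^\infty\big\langle A\,K_{r,s}\,\psi(r,s,U(-r),U(s))\ \big|\ U(0)=U'(-r)=U'(s)=0\big\rangle\,ds\,dr.
\end{aligned}\tag{6}
$$
Condition further on $U(-r)=u$ and $U(s)=w$, integrate over $(u,w)$, and divide by $\nu$. The result is the integral of $\psi$ against (1).

Finally, $U(0)=0$ and $AK_{r,s}\neq0$ force $U(-r)>0>U(s)$. So the density vanishes unless $u>0>w$. ∎

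## 6. The remaining statements of [1, Section 7]

**The form of the densities.** In the spatial case, $AK_{r,s}$ is the weight $\alpha(0,r,s)$ of [1], so (1) is their formula (7.7).

In the encountered case their weight is $\beta(0,r,s)=Z'(0)^+K_{r,s}$. Since $K_{r,s}\neq0$ forces $U'(0)\le0$, this differs from $AK_{r,s}$ only when $U'(0)=0$. By (F3), that event has probability zero under the conditioning in (1) or (6). So (1) is their formula (7.12). Integration gives their distribution functions (7.6) and (7.11).

**The counting formulas (Theorems 7.1 and 7.3).** Put $z_-=te-(r,0)$, $z_+=te+(s,0)$ and
$$\eta(t,r,s)=\big(W(te),W_x(z_-),W_x(z_+)\big),\qquad B=[0,1]\times(0,r_0]\times(0,s_0].$$
Let $\chi(t,r,s)$ be the indicator of the following conditions:

- $W_x\le0$ on the segment $[z_-,z_+]$, and $W_{xx}(z_-)<0<W_{xx}(z_+)$;
- $W(z_-)\le u_0$ and $W(z_+)\le w_0$;
- in the encountered case, $Z'(t)>0$.

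The two theorems assert that
$$\mathsf E\,\#\{p\in B:\eta(p)=0,\ \chi(p)=1\}=\int_B\big\langle\,\chi(p)\,|\det\eta'(p)|\ \big|\ \eta(p)=0\big\rangle\,dp<\infty. \tag{7}$$

By (F3) and (2), applied with $X=Z$ and $g=\mathbf 1\{W_x(te)=0\}$, almost surely $W_x(te)\ne0$ at every zero of $Z$. By Step 2, the triples counted in (7) therefore correspond one-to-one to the centres in $[0,1]$ with marks at most $(r_0,s_0,u_0,w_0)$. The left side is thus at most $\nu$, and it is given by (6) with $\psi$ the indicator of these bounds.

The matrix $\eta'$ is triangular, so
$$|\det\eta'|=|Z'(t)\,W_{xx}(z_-)\,W_{xx}(z_+)|.$$
By stationarity, the integrand in (7) does not depend on $t$. At $t=0$ it equals the integrand in (6). This proves (7).

**The Doppler relation.** Let $V=-W_t(0,0)/W_x(0,0)$ be the local wave velocity. On $\{U'(0)<0\}$,
$$vW_x(0,0)+W_t(0,0)=(V-v)\,U'(0)^-.$$
Hence $A_{\rm enc}=(V-v)^+A_{\rm space}$. By (5), the encountered Palm law of the entire field is the spatial Palm law weighted by $(V-v)^+$ and normalized.

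**Remark: nonzero means.** Zero mean is a standing assumption of [1], but it can be dropped. Section 5 uses it only through the lemma, whose proof changes as follows.

Write $W=m+W_0$ with $W_0$ centred, and put $\mu=Lm$. Rotate only the centred parts, form $\rho$ from them, and replace the condition $\rho>0$ by $\rho>|\mu|$.

- Part (a) is unchanged, because $\rho^2-\mu^2=(L\widetilde W_0)^2$ at a zero of $X$.
- In (b), integrate over a full period. On each component of $\{\rho>|\mu|\}$, the equation $X^\theta(t)=0$ has exactly two $C^1$ solutions $\phi_\pm(t)$ modulo $2\pi$. At both, $|\partial_\theta X^\theta|=q:=\sqrt{\rho^2-\mu^2}$. So (3) holds on this set, with a sum over the two branches and with $q$ in place of $\rho$.
- In (c), $W^{\phi_\pm(t)}=m-\mu(t)c+W^\circ\cos\phi_\pm(t)+\widetilde W^\circ\sin\phi_\pm(t)$ again has the required conditional law, and
$$\mathsf E\big[q(t)^{-1};\ \rho(t)>|\mu(t)|\big]=\int_0^\infty\sigma^{-2}e^{-(q^2+\mu(t)^2)/(2\sigma^2)}\,dq=\pi f_{X(t)}(0).$$

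Summing the two branches and dividing by $2\pi$ gives (2).
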